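# The Minimax Redundancy of Universal D-Semifaithful Coding on Infinite Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study variable-length coding at a fixed distortion (D-semifaithful coding) for memoryless sources on a countably infinite alphabet whose marginals are dominated by an envelope $f$. For every family of sources and every distortion function, we show that the minimax redundancy exceeds the lossless one by at most a logarithmic term. Summability of $f$ alone therefore gives strong minimax universality. This removes the entropy and tail hypotheses of Silva and Piantanida and improves their rate. We then determine the optimal rate in two regimes. For Hamming-type distortions, the redundancy per block is of order $\log n$ for every summable envelope. For the distortions $|x-y|^r$, it is of order $\log n$ or of the lossless order, according to how the decay of $f$ compares with the slope of the rate-distortion function. For exponential envelopes and absolute error, it drops from $(\log n)^2/(4\alpha)$ to order $\log n$ at a single critical distortion. We also disprove a conjecture of Silva and Piantanida on the projected information radius.

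**Index terms.** Lossy compression, D-semifaithful codes, universal source coding, infinite alphabets, envelope families, information radius.

## I. Introduction

In lossless coding, the price of knowing only that a memoryless source belongs to a family $\Lambda$ is the information radius [2]
$$R^+(\Lambda^n)=\inf_M\sup_{\mu\in\Lambda}D(\mu^n\|M).$$
On an infinite alphabet, no universal code exists for the family of all memoryless sources [3].

Boucheron, Garivier and Gassiat [4] therefore introduced the envelope families $\Lambda_f=\{\mu:\mu\le f\}$, whose information radius is sublinear exactly when $f$ is summable. Later work [5]–[7] determined its order, which can be written as
$$\Psi_f(n)=\sum_x\log(1+nf(x)).$$

Silva and Piantanida [1] studied these families under the fixed-distortion criterion of Ornstein and Shields [8]. They proved that universality is impossible when $f$ is not summable. For summable $f$, they obtained weak universality over the sources of finite entropy, and strong universality when the entropy is bounded on $\Lambda_f$ [1, Th. 3]. Under a further tail condition, they bounded the redundancy per block by $O(u_f(n)\log n)$, where $u_f(n)$ is the point beyond which $f$ has mass less than $1/n$ [1, Th. 4]. They asked whether this rate can be improved and whether the distortion level affects it.

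### A. Contributions

We first show that lossy universality never costs appreciably more than lossless universality (Theorem 1). In particular, every summable envelope admits a strongly universal code, with redundancy at most $\Psi_f(n)+\frac12\log n+4$ per block (Theorem 2).

Theorems 3 and 4 then give matching upper and lower bounds. The table lists the resulting minimax redundancy per block for the standard examples. It applies at the distortion levels where some source in the family has positive rate.

| Distortion | $f(x)=f_0x^{-p}$, $p>1$ | $f(x)=f_0e^{-\alpha x}$ |
|---|---|---|
| Hamming | $\Theta(\log n)$ | $\Theta(\log n)$ |
| $\lvert x-y\rvert^r$, $0<r<1$ | $\Theta(n^{1/p})$ | $\Theta(\log n)$ |
| $\lvert x-y\rvert$ | $\Theta(n^{1/p})$ | $\sim\frac{\log^2n}{4\alpha}$ if $d<d_c$; $\Theta(\log n)$ if $d>d_c$ |
| $\lvert x-y\rvert^r$, $r>1$ | $\Theta(n^{1/p})$ | $\sim\frac{\log^2n}{4\alpha}$ |
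| Upper bound of [1] | $O(n^{1/(p-1)}\log n)$ | $O(\log^2n)$ |

Finally, Proposition 2 disproves the conjecture of [1, Sec. VI].

### B. Related Work

Logarithmic redundancy bounds for finite alphabets appear in [9], [10], [12]. Mahmood and Wagner [11] showed that the worst-case gap to the rate-distortion function can be of order $\sqrt n$ per block even for a known source. As in [1], we therefore compare with the best code of the same length that knows the source. The recent results [13]–[15] concern a known source.

Several of our tools come from earlier work. The code in Theorem 1 is the greedy algorithm for minimum entropy set cover [16], [17]. We adapt its analysis to a mismatched source, in the spirit of the competitive optimality of lossless codes [18]. Inequality (3) is the converse argument of Kontoyiannis [19]. Lemma 4 is a variant of the random coding arguments in [20], [21], and we combine it with a VC-dimension count as in [12]. Lemma 7 builds on the generalized Shannon lower bound [22]. Finitely supported optimal reproductions, as in Lemma 5, are known in other settings [23].

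Section II fixes the definitions, and Section III gives the general result. Section IV states the results for envelope families, and Section V proves them. Section VI discusses what remains open. Supporting proofs are in the Appendices.

## II. Main Definitions and Preliminaries

Let $\mathbb X=\{1,2,\dots\}$ and $\Gamma_k=\{1,\dots,k\}$. Logarithms are natural. The distortion $\rho:\mathbb X^2\to[0,\infty)$ vanishes exactly on the diagonal. For $d>0$, put
$$B(x^n)=\Big\{y^n:\sum_i\rho(x_i,y_i)\le nd\Big\}.$$
Unspecified constants may depend on $f,\rho,d$, but not on $n$ or on the source.

### A. The Coding Problem

**Definition 1.** A *D-semifaithful code* consists of a quantizer $\phi$ with $\phi(x^n)\in B(x^n)$ and weights $w\ge0$ on $\mathbb X^n$ with $\sum w\le1$, such that the length $\ell(x^n)=-\log w(\phi(x^n))$ is finite for all $x^n$. A *partial code* may have $\ell(x^n)=\infty$.

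By Kraft's inequality, these are the prefix-free codes, up to one bit. We denote a code by its length function. Averaging the weights *merges* two partial codes into one with $\ell\le\min(\ell_1,\ell_2)+\log2$.

For $X^n\sim\mu^n$, the optimal mean length is $H_d(\mu^n)=\inf_\phi H(\phi(X^n))$. Define the redundancy and the minimax redundancy per block by
$$\Delta(\ell,\mu)=\sup_{\ell'}\mathbb E[\ell(X^n)-\ell'(X^n)],\qquad \mathcal E_n(\Lambda,d)=\inf_\ell\sup_{\mu\in\Lambda}\Delta(\ell,\mu).\tag{1}$$
Here $\ell,\ell'$ range over codes, and an expectation with infinite positive part is $+\infty$. If $H_d(\mu^n)<\infty$, then $\Delta(\ell,\mu)=\mathbb E\ell-H_d(\mu^n)$. Strong minimax universality means $\mathcal E_n=o(n)$.

In [1], each prototype is also assumed to lie in its own cell, which is treated there as no loss. Like [11], we do not impose this. It could only raise the benchmark $H_d$, so our upper bounds hold against either benchmark. Our lower bounds refer to (1).

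### B. The Rate-Distortion Function and Its Slope

**Definition 2** ([1]). The distortion $\rho$ is *consistent* if either $\rho(x,y)\to\infty$ as $|x-y|\to\infty$, or $\rho$ is bounded and equals its maximum $\rho_{\max}$ whenever $|x-y|$ is large enough.

For $\lambda\ge0$, a finite nonzero measure $Q$ and a function $c\ge0$, write
$$Z_{Q,\lambda}(x)=\sum_yQ(y)e^{-\lambda\rho(x,y)},\quad W_{Q,\lambda}(y|x)=\frac{Q(y)e^{-\lambda\rho(x,y)}}{Z_{Q,\lambda}(x)},\quad \kappa_c(y)=\sum_xc(x)e^{-\lambda\rho(x,y)},$$
and
$$P_Q(x,y)=Q(y)c(x)e^{-\lambda\rho(x,y)}.\tag{2}$$
Summing over the cells of the quantizer shows that every code satisfies
$$\sum_{x^n}e^{-\ell(x^n)-\lambda nd}\prod_ic(x_i)\le\big(\sup_y\kappa_c(y)\big)^n.\tag{3}$$

Let $\mu,Q$ be probabilities and $c=\mu/Z_{Q,\lambda}$. Then $P_Q=\mu W_{Q,\lambda}$ and $\sum Q\kappa_c=1$. So if $\kappa_c\le1$, then $c\le1$, $\kappa_c=1$ on $\operatorname{supp}Q$, and $P_Q$ has marginals $\mu$ and $Q$.

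**Definition 3.** With this $c$, we call $(Q,\lambda)$ an *optimal pair* for $(\mu,d)$ if $\lambda>0$, $\kappa_c\le1$ and $P_Q$ has mean distortion $d$.

Suppose that $\rho$ is consistent and $\mu$ has finite support. Remote reproduction letters are then no better than any letter of $\operatorname{supp}\mu$, so the finite-alphabet theory [22, Ch. 2] applies. We use the following facts from it.

- The function $F_\mu(\lambda)=\min_Q\{-\sum_x\mu(x)\log Z_{Q,\lambda}(x)\}$ is nondecreasing and concave in $\lambda$, and concave in $\mu$. A probability $Q$ attains the minimum if and only if $\kappa_c\le1$.
- The rate-distortion function is
$$R(\mu,d)=\max_{\lambda\ge0}\{F_\mu(\lambda)-\lambda d\}.\tag{4}$$
- The positive maximizers in (4) are exactly the slopes $\lambda$ of optimal pairs. For such a pair, $P_Q$ has mutual information $R(\mu,d)$.

Let $s_\mu(d)$ be the smallest maximizer in (4). It is nonincreasing in $d$.

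## III. A General Result on the Price of Universality

**Theorem 1.** For every family $\Lambda$, every distortion $\rho$, every $d>0$ and every $n$,
$$\mathcal E_n(\Lambda,d)\le R^+(\Lambda^n)+\log\big(2+R^+(\Lambda^n)\big)+3.$$
Moreover, every strictly positive probability $M$ on $\mathbb X^n$ has a code $\ell_M$ such that
$$M(\ell_M-\ell'\ge t)\le2e^{-t}\quad\text{for all codes }\ell'\text{ and all }t.\tag{5}$$

*Proof.* Say that $y^n$ covers $x^n$ if $y^n\in B(x^n)$. Choose prototypes successively. At step $k$, choose one whose newly covered set has $M$-mass $m_k$ at least half the supremum available. Map that set to this prototype, and give the prototype weight $m_k$.

Every $x^n$ is eventually covered. Otherwise, since $x^n$ covers itself, we would have $m_k\ge M(x^n)/2$ for all $k$, contradicting $\sum m_k\le1$. This defines $\ell_M$.

Fix $y^n$ and $v>0$. Let $E$ be the set of $x^n$ covered by $y^n$ for which $e^{-\ell_M(x^n)}\le v$. At the first step $k$ that assigns a point of $E$, all of $E$ is still unassigned. Hence $M(E)\le2m_k\le2v$. If $\ell'$ has weights $w'$, take $v=e^{-t}w'(y^n)$ and sum over $y^n$. This proves (5).

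By (5), $\mathbb E_Me^{b(\ell_M-\ell')^+}\le2/(1-b)$ for $0<b<1$. Let $D=D(\mu^n\|M)<\infty$ and $b=(D+1)/(D+2)$. The Donsker–Varadhan inequality gives
$$\mathbb E_{\mu^n}(\ell_M-\ell')^+\le\frac{D+\log(2D+4)}b\le D+\log(D+2)+3.$$
Restricting to strictly positive $M$ does not change the infimum defining $R^+$. ∎

## IV. Results for Envelope Families

### A. Strong Minimax Universality

**Theorem 2.**

i) If $\sum f<\infty$, then for every $\rho$, every $d>0$ and every $n$,
$$\mathcal E_n(\Lambda_f,d)\le\Psi_f(n)+\tfrac12\log n+4=o(n).$$

ii) If $\sum f=\infty$, $\rho$ is consistent and $d<\sup\rho$, then $\mathcal E_n(\Lambda_f,d)=\infty$ for all $n$.

Part ii) is due to [1] and is included for completeness. Since $\Psi_f(n)=O(u_f(n)\log n)$, part i) contains the achievability statements of [1, Ths. 3 and 4], with no hypothesis on the entropy, the tail or the distortion.

### B. The Optimal Rate of Convergence

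From now on, $\rho$ is consistent, $f$ has infinite support and $1<\sum f<\infty$. Write $\mathcal E_n=\mathcal E_n(\Lambda_f,d)$. Let $\Lambda_f^0$ be the set of finitely supported probabilities $\mu$ with $\mu<f$ on their support. The next lemma shows that our results do not depend on how sources of infinite entropy are treated.

**Lemma 1.** Every code satisfies $\sup_{\Lambda_f}\Delta(\ell,\mu)\le\sup_{\Lambda_f^0}\Delta(\ell,\mu)+\log2$.

Define
$$d_f=\sup_{\mu\in\Lambda_f^0}\min_y\mathbb E_\mu\rho(X,y),\qquad s_f(d)=\sup_{\mu\in\Lambda_f^0}s_\mu(d).$$
The condition $d<d_f$ says that some $\mu\in\Lambda_f^0$ has positive rate, or equivalently that $s_f(d)>0$. We write $s_f(d-)$ for the left limit.

If $\sum_xf(x)\rho(x,1)<\infty$, then $s_f$ is finite. Indeed, $s_\mu(d)d/2\le R(\mu,d/2)\le\log k$ as soon as $\sum_{x>k}f(x)\rho(x,1)\le d/2$.

**Theorem 3.** Let $0<d<d_f$.

i) In all cases, $\mathcal E_n\ge\frac1{12}\log n-O(1)$.

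ii) Suppose that some $\lambda>s_f(d-)$ satisfies $\sum_xf(x)e^{\lambda\rho(x,y)}<\infty$ for every $y$. Then $\mathcal E_n=\Theta(\log n)$. This holds in particular whenever $\rho$ is bounded.

iii) Suppose that $\rho(x,y)\ge g(|x-y|)$, where $g\ge0$ is nondecreasing and $g(t)/\log t\to\infty$. Suppose that $f$ is nonincreasing and that $f(x)\ge e^{-\gamma g(\beta x)}$ for all large $x$, for some $0<\beta<1$ and $0<\gamma<s_f(d)$. Then $\mathcal E_n=\Theta(\Psi_f(n))$.

Taking $g(t)=t^r$ shows that the two regimes meet at the slope.

**Corollary 1.** Let $\rho(x,y)=|x-y|^r$ with $r>0$, and let $0<d<d_f$. Suppose that $f$ is nonincreasing and $x^{-r}\log(1/f(x))\to\gamma_f\in[0,\infty]$. Then
$$\mathcal E_n=\begin{cases}\Theta(\Psi_f(n))&\text{if }\gamma_f<s_f(d),\\ \Theta(\log n)&\text{if }\gamma_f>s_f(d-).\end{cases}$$

For $f(x)=f_0x^{-p}$ we have $\gamma_f=0$ and $\Psi_f(n)=\Theta(n^{1/p})$. For exponential envelopes more can be said.

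**Theorem 4.** Let $f(x)=f_0e^{-\alpha x}$ and $\rho(x,y)=|x-y|^r$. There is a $d_c$ such that
$$\mathcal E_n\sim\frac{\log^2n}{4\alpha}\quad(0<d<d_c),\qquad\qquad\mathcal E_n=\Theta(\log n)\quad(d_c<d<d_f).$$
If $r<1$ then $d_c=0$, and if $r>1$ then $d_c=d_f$. If $r=1$, then $d_c=\sup\{d:s_f(d)>\alpha\}$ is positive, and it is smaller than $d_f$ when $f_0$ is large.

Above $d_f$ the problem degenerates.

**Proposition 1.** Suppose that $\rho$ is bounded, or that $\rho(x,y)=|x-y|^r$ and $\sum f(x)x^q<\infty$ for some $q>r$. If $d>d_f$, then $\mathcal E_n=O(1)$.

### C. The Projected Information Radius

Let $R^+(\Lambda_f^n,\phi)$ be the information radius of the laws of $\phi(X^n)$. Silva and Piantanida conjectured that
$$\liminf_n R^+(\Lambda_f^n,\phi_n)/R^+(\Lambda_f^n)>0$$
for every sequence of D-semifaithful quantizers whose prototypes lie in their own cells.

**Proposition 2.** If $\sum_xf(x)\rho(x,1)<\infty$, then for every $d>0$ there are such quantizers for which this ratio tends to $0$.

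## V. Proofs of the Main Results

We use three general lemmas. The first two are versions of known lossless bounds [4], [6], [7].

**Lemma 2.** Let $f$ be summable and $\psi_n=\Psi_f(n)+\frac12\log n+2$. There is a strictly positive probability $M_n$ with $\mu^n\le e^{\psi_n}M_n$ for all $\mu\in\Lambda_f$.

**Lemma 3.** Let $\mathcal A\subset\mathbb X$, $0\le q_a\le\frac12$ and $0<\delta\le\frac12$. Suppose that, for every finitely supported $u\in[-\delta,\delta]^{\mathcal A}$, the family $\Lambda$ contains a law with mass $q_a(1+u_a)$ at each $a\in\mathcal A$. Then $R^+(\Lambda^n)\ge c_\delta\sum_a\log(1+nq_a)$, where $c_\delta>0$ depends only on $\delta$.

**Lemma 4.** Let $\mathsf Q$ be a probability on $\mathbb X^n$ such that each set $B(x^n)\cap\operatorname{supp}\mathsf Q$ has at most $N$ points.

a) For every law of $X^n$, some partial code satisfies
$$\mathbb E\big[(\ell+\log\mathsf Q(B(X^n)))^+;\ \mathsf Q(B(X^n))>0\big]\le\log(1+\log N)+2.$$

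b) If there are at most $N'$ distinct such sets, some partial code satisfies, for all $x^n$,
$$\ell(x^n)\le-\log\mathsf Q(B(x^n))+\log\big(4(1+\log N)\log(3N')\big).$$

### A. Theorem 2

Let $\ell_0$ be the code of Theorem 1 for $M_n$. By (5), $\mu^n(\ell_0-\ell'\ge\psi_n+t)\le2e^{-t}$. So for every $\mu\in\Lambda_f$, code $\ell'$ and event $E$,
$$\mathbb E[(\ell_0-\ell')^+;E]\le\psi_n\,\mu^n(E)+2.\tag{6}$$
Taking $E=\mathbb X^n$ proves the bound in i). Dominated convergence gives $\Psi_f(n)=o(n)$.

For ii), choose $\mu_1,\mu_2,\ldots\in\Lambda_f$ with disjoint finite supports $A_j$. There is a $t_0$ such that $\rho(x,y)\le d$ implies $|x-y|\le t_0$. Every $y^n\in\phi(A_j^n)$ has a coordinate within $t_0$ of $A_j$, so each $y^n$ lies in at most $n(2t_0+1)$ of these sets. Hence $\sum_jw(\phi(A_j^n))<\infty$, and
$$\Delta(\ell,\mu_j)\ge-\log w(\phi(A_j^n))\to\infty.\qquad∎$$

### B. Theorem 3, Part i)

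We show that the type of the output of a nearly optimal code confines the source to a set of small volume.

*1) A rank condition.* Choose $\mu_0\in\Lambda_f^0$ with $R(\mu_0,d)>0$, and let $\mathcal O$ be its set of optimal pairs. Since $F_\mu(\lambda)\le\min\{H(\mu),\lambda\mathbb E_\mu\rho(X,1)\}$, the maximizers in (4) satisfy
$$R(\mu,d)/\mathbb E_\mu\rho(X,1)\le\lambda\le H(\mu)/d.\tag{7}$$
For $x_0\in\operatorname{supp}\mu_0$ and all large $y$, consistency gives $\kappa_c(y)<\kappa_c(x_0)\le1$. So all the $Q$ in $\mathcal O$ are supported in one finite set, and $\mathcal O$ is compact.

Put $W=W_{Q,\lambda}$ and $m(x)=\sum_yW(y|x)\rho(x,y)$, and define the linear map
$$\Phi_{Q,\lambda}(\nu)=\sum_x\nu(x)\big(W(\cdot|x)-Q,\ m(x)-d\big).$$
On $\mathcal O$ we have $\Phi_{Q,\lambda}(\mu_0)=0$, and the mutual information is positive. By compactness, each pair in $\mathcal O$ has an $x\in\operatorname{supp}\mu_0$ and a $y$ with $|W(y|x)-Q(y)|$ above a fixed positive constant. For a remote letter $a$ with $f(a)>0$, consider the minor
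$$(W(y|x)-Q(y))(m(a)-d)-(W(y|a)-Q(y))(m(x)-d).$$
If $\rho$ is unbounded, then $m(a)\to\infty$ uniformly on $\mathcal O$. If $\rho$ is bounded, then $W(\cdot|a)=Q$ and $m(a)=\rho_{\max}>d$. In both cases, one fixed $a$ makes the minor nonzero throughout $\mathcal O$.

Let $A=\operatorname{supp}\mu_0\cup\{a\}$. For pairs in $\mathcal O$, the map $\Phi_{Q,\lambda}$ has rank at least two on $\mathbb R^A$. Since it annihilates $\mu_0$, the same holds on $\{\nu\in\mathbb R^A:\sum\nu=0\}$.

*2) A volume bound.* Choose $\Gamma_K\supset A$ such that $\rho(x,y)\ge\rho(x,1)$ for $x\in A$ and $y>K$. Let $U\subset\Lambda_f$ be a small neighborhood of $\mu_0$ in the simplex on $A$. By (7), $s_\mu(d)$ stays in a compact subinterval of $(0,\infty)$ for $\mu\in U$.

Call a probability $Q$ on $\Gamma_K$ *$\epsilon$-good for $\mu$* if, with $\lambda=s_\mu(d)$,
$$\|\Phi_{Q,\lambda}(\mu)\|\le\epsilon\quad\text{and}\quad-\textstyle\sum\mu\log Z_{Q,\lambda}\le F_\mu(\lambda)+\epsilon.$$
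As $\mu\to\mu_0$ and $\epsilon\to0$, all limit points of such pairs $(Q,\lambda)$ lie in $\mathcal O$. So for small $U$ and $\epsilon$, the second singular value of their $\Phi_{Q,\lambda}$ on $\{\sum\nu=0\}$ is bounded below.

Fix $Q$, and split the range of slopes into $O(1/\epsilon)$ intervals of length $\epsilon$. Consider the $\mu$ for which $Q$ is $\epsilon$-good and whose slopes lie in one interval. If $\lambda'$ is one of those slopes, they all satisfy $\|\Phi_{Q,\lambda'}(\mu)\|=O(\epsilon)$, so they occupy volume $O(\epsilon^2)$. Thus, uniformly in $Q$,
$$\operatorname{vol}\{\mu\in U:Q\text{ is }\epsilon\text{-good for }\mu\}=O(\epsilon).\tag{8}$$

*3) Nearly optimal codes have good output types.* We may assume that the code has $\sup_\mu\Delta(\ell,\mu)\le\log n$. Let $Y^n$ be its output with the letters beyond $K$ replaced by $1$. For $\mu\in U$, this increases neither distortion nor entropy.

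Mahmood and Wagner [11] proved that, for fixed finite alphabets, $d>0$ and $\max_x\min_y\rho(x,y)=0$,
$$\sup_\mu\{H_d(\mu^n)-nR(\mu,d)\}=O(\sqrt n\log^{3/2}n).$$
Hence $H(Y^n)\le nR(\mu,d)+O(n^{2/3})$ for each $\mu\in U$.

Let $\hat P$ be the joint type of $(X^n,Y^n)$, with marginals $\hat\mu,\hat Q$. Counting conditional types gives $H(X^n|Y^n)\le n\mathbb E[H(\hat P)-H(\hat Q)]+O(\log n)$. Also $H(X^n)\ge n\mathbb EH(\hat\mu)$. It follows that
$$\mathbb EI(\hat P)\le R(\mu,d)+O(n^{-1/3}).$$
With $\lambda=s_\mu(d)$, we have the identity
$$\begin{aligned}I(\hat P)-R(\mu,d)={}&D(\hat P\|\hat\mu W_{\hat Q,\lambda})+\lambda(d-\mathbb E_{\hat P}\rho)\\&+\big[-\textstyle\sum\mu\log Z_{\hat Q,\lambda}-F_\mu(\lambda)\big]+\sum(\mu-\hat\mu)\log Z_{\hat Q,\lambda}.\end{aligned}$$
The first three terms are nonnegative. The last is $O(\|\hat\mu-\mu\|_1)$, and $\mathbb E\|\hat\mu-\mu\|_1=O(n^{-1/2})$. By the inequalities of Markov and Pinsker, $\hat Q$ is $Cn^{-1/6}$-good for $\mu$ with probability at least $\frac12$.

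Now draw $\mu$ uniformly from $U$. By (8), the same event has probability $O(n^{-1/6})$ under the product of the laws of $\mu$ and $Y^n$. Data processing gives $I(\mu;Y^n)\ge\frac1{12}\log n-O(1)$. Finally,
$$\sup_\mu\Delta(\ell,\mu)\ge H(Y^n)-H(Y^n|\mu)=I(\mu;Y^n).\qquad∎$$

### C. Theorem 3, Part ii)

Only the upper bound remains. By Lemma 1, it suffices to treat $\mu\in\Lambda_f^0$. Choose $d'<d$ and $s_f(d')<\lambda_1<\lambda_2<\lambda_3$, with the moment hypothesis holding at $\lambda_3$.

**Lemma 5.** There is a $K$ such that, for all $\mu\in\Lambda_f^0$ and $0<\lambda\le\lambda_2$, every minimizer in $F_\mu(\lambda)$ is supported in $\Gamma_K$.

*1) The code.* Let $\mathsf Q$ be the average of $Q^n$ over the $n$-types $Q$ on $\Gamma_K$. Then
$$\mathsf Q\ge(n+1)^{-K}Q^n\quad\text{for every probability }Q\text{ on }\Gamma_K.\tag{9}$$
Embed $\Gamma_K^n$ in $\mathbb R^{nK}$ by indicator vectors. The sets $B(x^n)\cap\Gamma_K^n$ are then traces of half-spaces, so Sauer's lemma bounds their number by $(K^n+1)^{nK+1}$. Lemma 4b) gives a partial code with
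$$\ell_1(x^n)\le-\log\mathsf Q(B(x^n))+O(\log n).$$
Our code is the merger of $\ell_1$ with $\ell_0$.

*2) Typical sequences.* Put $b(x)=\max_{y\le K}\rho(x,y)$ and $b_*=1+\max_ib(x_i)$, and let $\hat\mu$ be the type of $x^n$. Since $\sum fe^{\lambda_3b}<\infty$, Jensen's inequality gives $\mathbb Eb_*=O(\log n)$. For a small fixed $\eta>0$, let
$$\mathcal T=\Big\{x^n:\sum_x|\hat\mu(x)-\mu(x)|b(x)\le\eta,\ \ b_*\le\eta n\Big\}.$$
Then $\mu^n(\mathcal T^c)=O(1/n)$ uniformly in $\mu$. To see this, choose $k$ with $\sum_{x>k}fb\le\eta/4$. Apply Chebyshev's inequality to each $\hat\mu(x)$ with $x\le k$, to $\sum_{x>k}\hat\mu b$, and to each $b(X_i)$.

Let $F^K$ denote $F$ with $Q$ restricted to $\Gamma_K$. For such $Q$ we have $0\le-\log Z_{Q,\lambda}\le\lambda b$. By Lemma 5, $|F^K_{\hat\mu}-F_\mu|\le\lambda_2\eta$ on $[0,\lambda_2]$ whenever $x^n\in\mathcal T$. Also $F_\mu(\lambda_2)-F_\mu(\lambda_1)\le d'(\lambda_2-\lambda_1)$. So, for $\eta$ small,
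$$F^K_{\hat\mu}(\lambda_2)-F^K_{\hat\mu}(\lambda_1)<(d-b_*/n)(\lambda_2-\lambda_1)\quad\text{on }\mathcal T.\tag{10}$$

*3) The mass of the ball.* Fix $x^n\in\mathcal T$. The function
$$-\textstyle\sum\hat\mu\log Z_{Q,\lambda}-\lambda(d-b_*/n)$$
is convex in the probability $Q$ on $\Gamma_K$ and concave in $\lambda\in[0,\lambda_2]$. It has a saddle point $(\hat Q,\hat\lambda)$, and $\hat\lambda<\lambda_2$ by (10).

Let $S=\sum\rho(x_i,Y_i)$ with independent $Y_i\sim W_{\hat Q,\hat\lambda}(\cdot|x_i)$. Optimality in $\lambda$ gives $\mathbb ES\le nd-b_*$, with equality if $\hat\lambda>0$. We claim that
$$\mathbb P(|S-\mathbb ES|\le b_*)\ge(n+1)^{-3}.\tag{11}$$

By Markov's inequality applied to $S$ and to $nb_*-S$, each of the events $S\le\mathbb ES+b_*$ and $S\ge\mathbb ES-b_*$ has probability at least $1/(n+1)$. Take two independent copies of $Y^n$, and pass from one to the other by changing one coordinate at a time. The $n+1$ resulting sums are each distributed as $S$, and consecutive ones differ by at most $b_*$. If the first copy satisfies the first event and the second copy the second, one of these sums is within $b_*$ of $\mathbb ES$. A union bound proves (11).

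Now
$$\hat Q^n(B(x^n))=\prod_iZ_{\hat Q,\hat\lambda}(x_i)\cdot\mathbb E[e^{\hat\lambda S};S\le nd].$$
Together with (9) and (11), this gives
$$\ell_1(x^n)\le nF^K_{\hat\mu}(\hat\lambda)-\hat\lambda nd+2\lambda_2b_*+O(\log n).\tag{12}$$

*4) Comparison with any code $\ell'$.* For $\lambda\in\{j\lambda_2/n:0\le j\le n\}$, let $Q_\lambda$ be a minimizer for $F_\mu(\lambda)$ on $\Gamma_K$, and set
$$J_\lambda=-\sum_i\log Z_{Q_\lambda,\lambda}(x_i)-\lambda nd.$$
Round $\hat\lambda$ up to this grid. Since $F^K_{\hat\mu}$ is nondecreasing, (12) gives
$$\ell_1\le\max_\lambda J_\lambda+2\lambda_2b_*+O(\log n)\quad\text{on }\mathcal T.$$
By (3), $\mathbb Ee^{J_\lambda-\ell'}\le1$, and so $\mathbb E(\max_\lambda J_\lambda-\ell')^+\le\log(n+2)$. Hence $\mathbb E[(\ell_1-\ell')^+;\mathcal T]=O(\log n)$. By (6), $\mathbb E[(\ell_0-\ell')^+;\mathcal T^c]=O(1)$. The merged code therefore has redundancy $O(\log n)$. ∎

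### D. Theorem 3, Part iii)

We construct a large subfamily whose members share one backward channel. On such a subfamily, lossy coding is essentially as hard as lossless coding.

In the next two lemmas, $\rho$ and $g$ are as in part iii). Put $\zeta(\lambda)=\sum_{t\in\mathbb Z}e^{-\lambda g(|t|)}$, which is finite for $\lambda>0$.

**Lemma 6.** Let $\lambda_1>0$, and let $K$ satisfy $\sum_{|t|\ge K/2}e^{-\lambda_1g(|t|)}\le\frac1{16}$. Every optimal pair for $(\mu,d)$ with $\lambda\ge\lambda_1$ satisfies
$$Q(y)\le2\mu\{x:|x-y|<K/2\},\qquad\lambda d\le2\log\zeta(\lambda_1/2).\tag{13}$$
If $\mu_k\to\mu$ in total variation, any sequence of such pairs for $(\mu_k,d)$ has a subsequence converging to an optimal pair for $(\mu,d)$.

**Lemma 7.** Fix $\lambda,\sigma>0$ and letters with $\rho(x_*,y_1)>\rho(x_*,y_2)$. Let $n\ge2$, and let $c:\mathbb X\to\{0\}\cup[\sigma,1]$ satisfy $\kappa_c\le1+1/n$. Let $\mathcal F$ be a family of finite measures $Q$ carried by $\{\kappa_c\ge1-1/n\}$. Suppose that each $P_Q$ in (2) is a probability with

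- mean distortion $d$,
- first marginal $\mu_Q\in\Lambda_f$, and
- $P_Q(x_*,y_1)\ge\sigma$ and $P_Q(x_*,y_2)\ge\sigma$.

Then $\mathcal E_n\ge R^+(\{\mu_Q^n:Q\in\mathcal F\})-C\log n$, where $C$ does not depend on $n$, $c$ or $\mathcal F$.

*1) The base source.* Choose $\mu_0\in\Lambda_f^0$ and $\lambda_1$ with $\gamma<\lambda_1<\lambda_2:=s_{\mu_0}(d)$. Then
$$F_{\mu_0}(\lambda_2)-F_{\mu_0}(\lambda_1)>d(\lambda_2-\lambda_1).\tag{14}$$
Take an integer $K$ as in Lemma 6 and an integer $L$ with $1-3/L\ge\beta$. Take $j_0$ large, so that in particular $K\le L^{j_0-1}$ and $\operatorname{supp}\mu_0\subset\Gamma_{L^{j_0-1}}$. For $j\ge j_0$, put
$$A_j=K\mathbb Z\cap(L^j-L^{j-1},L^j],\qquad q_j=\tfrac12f(L^j).$$
Let $\mathcal A=\bigcup_jA_j$, $\varepsilon=\sum_jq_j|A_j|$ and
$$\mu=(1-\varepsilon)\mu_0+\sum_{j\ge j_0}q_j\mathbf 1_{A_j}.$$
Then $\varepsilon\to0$ as $j_0\to\infty$, and $\mu\le(1-\eta)f$ for some $\eta\in(0,\frac12]$.

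Consider $\mu'=(1-t)\mu_0+t\nu$ with $\nu$ finitely supported. Use concavity in the source at $\lambda_2$, and mix the minimizers for $\mu_0$ and $\nu$ at $\lambda_1$. Since $F_\nu$ is nondecreasing, this gives
$$F_{\mu'}(\lambda_2)-F_{\mu'}(\lambda_1)\ge(1-t)\big(F_{\mu_0}(\lambda_2)-F_{\mu_0}(\lambda_1)\big)-h(t),$$
where $h$ is the binary entropy. So (14) persists for small $t$, uniformly in $\nu$, and forces $s_{\mu'}(d)>\lambda_1$.

Apply this to the versions of $\mu$ built from finitely many blocks $A_j$, and pass to the limit with Lemma 6. We obtain an optimal pair $(Q,\lambda)$ for $(\mu,d)$ with $\lambda\ge\lambda_1$. Write $c$, $W$, $P$ for the associated objects.

*2) Letters of $\mathcal A$ are reproduced locally.* The sets $G_a=\{y:|y-a|<K/2\}$, $a\in\mathcal A$, are disjoint. Let $a\in A_j$. By (13) and the monotonicity of $f$, we have $Q(y)\le2q_j$ for $y>2L^{j-1}$. For all other $y$, $|a-y|\ge\beta L^j$. Therefore, if $j_0$ is large,
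$$P(X=a,\,Y\notin G_a)\le\frac{2q_j}{16}+e^{-\lambda_1g(\beta L^j)}\le\frac{q_j}4.$$
The last step uses $q_j\ge\frac12e^{-\gamma g(\beta L^j)}$ and $\lambda_1>\gamma$. Thus
$$W(G_a|a)\ge\tfrac34.\tag{15}$$
Also $\frac34q_j\le c(a)Q(G_a)\le2Kq_j\,c(a)$, so $c$ is bounded below on $\operatorname{supp}\mu$.

*3) Perturbation.* By (15), the matrix $T=(W(G_{a'}|a))_{a,a'\in\mathcal A}$ is within $\frac12$ of the identity as an operator on $\ell_\infty(\mathcal A)$. For finitely supported $u$, put $\theta_u=\sum_a(T^{-1}u)_a\mathbf 1_{G_a}$. Then
$$\|\theta_u\|_\infty\le2\|u\|_\infty,\qquad\mathbb E_P[\theta_u(Y)\mid X=a]=u_a.$$

Consider the linear map $u\mapsto(\mathbb E_P\theta_u(Y),\,\mathbb E_P[\theta_u(Y)\rho(X,Y)])$. Its range is spanned by the images of at most two coordinate vectors. Remove those coordinates from $\mathcal A$ to get $\mathcal A'$, and choose their values to make the map vanish. These values are bounded linear functions of the other coordinates.

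Hence there is a $\delta\in(0,\frac12]$ with the following property. For each finitely supported $u\in[-\delta,\delta]^{\mathcal A'}$, there is a $\theta$ with $|\theta|\le\eta$ such that $P_{(1+\theta)Q}$ is a probability of mean distortion $d$, whose first marginal equals $\mu(a)(1+u_a)$ at each $a\in\mathcal A'$. That marginal is at most $(1+\eta)\mu\le f$.

By (15), $Q$ has infinite support. So any $x_*\in\operatorname{supp}\mu$ has $y_1,y_2\in\operatorname{supp}Q$ with $\rho(x_*,y_1)>\rho(x_*,y_2)$. Lemmas 7 and 3 now give
$$\mathcal E_n\ge c_\delta\sum_{j\ge j_0}|A_j|\log(1+nq_j)-O(\log n).$$
Since $|A_j|\ge L^{j-1}/(2K)$ and $f$ is nonincreasing, the sum is at least
$$\frac1{4KL^2}\sum_{x\ge L^{j_0}}\log(1+nf(x)).$$
Finally, $\Psi_f(n)/\log n\to\infty$ because $f$ has infinite support. So $\mathcal E_n=\Omega(\Psi_f(n))$, and Theorem 2 gives the matching upper bound. ∎

### E. Theorem 4

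The case $r<1$ is contained in Corollary 1.

*1) The threshold for $r=1$.* Fix $\mu_0\in\Lambda_f^0$ with at least two atoms. The measures $Q$ in its optimal pairs are supported in a fixed finite set, and $W\ge Qe^{-\lambda\rho}$. So $d\ge e^{-C\lambda}\min_y\mathbb E_{\mu_0}\rho(X,y)$. Thus $s_{\mu_0}(d)\to\infty$ as $d\to0$, and $d_c>0$. By (13), $d_c\le(2/\alpha)\log\zeta(\alpha/2)$ for every $f_0$, whereas $d_f\to\infty$ as $f_0\to\infty$.

For $d>d_c$, Corollary 1 applies once we show $s_f(d-)<\alpha$. If this fails, then $s_f(d_1)=s_f(d_2)=\alpha$ for some $d_1<d_2$. Choose $\mu_k$ with $s_{\mu_k}(d_2)\to\alpha$; then also $s_{\mu_k}(d_1)\to\alpha$. By the compactness of $\Lambda_f$ and Lemma 6, some $\mu$ has optimal pairs $(Q_1,\alpha)$ at $d_1$ and $(Q_2,\alpha)$ at $d_2$.

Write $Z_i=Z_{Q_i,\alpha}$. The conditions $\kappa\le1$ give $\sum\mu Z_1/Z_2\le1$ and $\sum\mu Z_2/Z_1\le1$. Adding them shows that $Z_1=Z_2$ on $\operatorname{supp}\mu$.

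If $\mu(y)=0$, then for either pair $\kappa(y-1)+\kappa(y+1)=2\cosh(\alpha)\kappa(y)$ when $y\ge2$, and $\kappa(2)=e^\alpha\kappa(1)$ when $y=1$. So $\kappa(y)<1$, and both $Q_i$ are carried by $\operatorname{supp}\mu$. It follows that $\sum(Q_1-Q_2)(Z_1-Z_2)=0$. The kernel $e^{-\alpha|x-y|}$ has a strictly positive Fourier transform, so $Q_1=Q_2$. Then $d_1=d_2$, a contradiction.

*2) Setting for the constant.* Let $r>1$, or let $r=1$ and $d<d_c$. Bontemps [5] proved that $R^+(\Lambda_f^n)\sim\log^2n/(4\alpha)$. With Theorem 1, this gives the upper bound.

For the lower bound, take $\mu,Q,\lambda,c,\eta$ from Section V-D with $g(t)=t^r$. When $r=1$ we have $\lambda>\gamma>\alpha$. So in both cases
$$\omega:=\sum_{t\in\mathbb Z}e^{\alpha|t|-\lambda|t|^r}<\infty.$$
By (13), $Q\le Cf$. Choose the spacing $K$ in that construction so large that
$$e^{-\lambda_1}+\sum_{|t|\ge K/2}e^{-\lambda_1|t|^r}<1,\qquad\sum_{|t|\ge K}|t|^re^{-\lambda_1|t|^r}<d.$$
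For $a\in\mathcal A$, the first inequality gives $\kappa_c<1$ on $G_a\setminus\{a\}$, so $Q(a)>0$ by (15). The second gives $\mathbb E_P[\rho\mid Y=a]<d$. Hence there are $y_-,y_+\in\operatorname{supp}Q$ with different conditional mean distortions.

*3) Filling in the tail.* We construct $m=m_n\to\infty$ with $m=o(\log n)$, and a function $c'\le1$ whose nonzero values are bounded below, such that:

- $c'=c$ on $[1,2m)$, and $c'=1/\zeta(\lambda)$ on $[5m,\infty)$;
- $\kappa_{c'}\le1+1/n$ everywhere;
- $\kappa_{c'}\ge1-1/n$ on $(\operatorname{supp}Q\cap\Gamma_m)\cup[5m,\infty)$.

If $r>1$, choose $m$ with $m^r/\log n\to\infty$. Let $c'$ equal $c$ below $2m$, zero on $[2m,4m)$, and $1/\zeta(\lambda)$ from $4m$ on. All errors are at most $\sum_{|t|\ge m}e^{-\lambda|t|^r}\le1/n$ for large $n$.

If $r=1$, let $a\in\mathcal A$ tend to infinity slowly and put $m=\lfloor a/2\rfloor$. Write $z=e^{-\lambda}$ and $v=\sum_{x<a}c(x)z^{a-x}$. Set
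$$c'(x)=c(x)\ \ (x<a),\qquad c'(a)=\frac1{1+z}-v,\qquad c'(x)=\frac{1-z}{1+z}\ \ (x>a).$$
Since $\kappa_c(a)=1$, summing geometric series gives $\kappa_{c'}=\kappa_c$ on $[1,a]$ and $\kappa_{c'}=1$ on $[a,\infty)$. The inequality $\kappa_c(a-1)=v/z+z(1-v)\le1$ gives $c'(a)\ge(1-z)/(1+z)$.

*4) The subfamily.* Let $\mathcal I=\{y\ge5m:nf(y)\ge1\}$. For $0\le q_y\le\eta f(y)/(2\omega)$, put
$$Q_q=Q\mathbf 1_{\Gamma_m}+t_-\delta_{y_-}+t_+\delta_{y_+}+\sum_{y\in\mathcal I}q_y\delta_y.$$
Choose $t_\pm$ so that (2), formed with $c'$ and $Q_q$, has mass $1$ and mean distortion $d$. The matrix of this $2\times2$ system converges to an invertible matrix, and its right side tends to $0$. So $t_\pm$ are affine in $q$ and uniformly $o(1)$.

Let $\mu_q=c'Z_{Q_q,\lambda}$. The last sum in $Q_q$ contributes at most $\eta f(x)/2$ to $\mu_q(x)$. The rest contributes at most $(1+o(1))\mu(x)$ for $x<2m$. For $x\ge2m$ it contributes $o(f(x))$ uniformly, because $Q\le Cf$ and $\omega<\infty$. Thus $\mu_q\in\Lambda_f$ for large $n$, and Lemma 7 applies.

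*5) Its information radius.* The matrix $(\partial\mu_q(x)/\partial q_y)_{x,y\in\mathcal I}$ differs from the Toeplitz matrix $e^{-\lambda|x-y|^r}/\zeta(\lambda)$ by rank at most two. By Szegő's theorem [24], the eigenvalues of large Hermitian Toeplitz matrices with a bounded symbol are asymptotically distributed as the values of that symbol. Here the symbol is real analytic and not identically zero, so it has finitely many zeros.

Given $\epsilon>0$, at least $(1-\epsilon)|\mathcal I|$ singular values of our matrix are therefore bounded below for large $n$. There are at most $4^{|\mathcal I|}$ minors. By the Cauchy–Binet formula, one of them, with rows $\mathcal I_1$ and columns $\mathcal I_2$, has order at least $(1-\epsilon)|\mathcal I|$ and modulus at least $e^{-C_\epsilon|\mathcal I|}$.

Draw $q_y$ independently and uniformly from its range for $y\in\mathcal I_2$, and set the other $q_y$ to $0$. The vector $(\mu_q(x))_{x\in\mathcal I_1}$ has differential entropy at least $\sum_{\mathcal I_2}\log f(y)-O_\epsilon(|\mathcal I|)$. The empirical frequency of $x$ estimates $\mu_q(x)$ with mean square error at most $f(x)/n$. The Gaussian bound on differential entropy now gives
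$$\begin{aligned}I(q;X^n)&\ge\sum_{\mathcal I_2}\log(nf(y))-\frac12\sum_{\mathcal I_1}\log(nf(x))-O_\epsilon(|\mathcal I|)\\&\ge\frac12\sum_{\mathcal I}\log(nf(y))-\epsilon|\mathcal I|\log n-O_\epsilon(|\mathcal I|).\end{aligned}$$
The first term on the last line is asymptotic to $\log^2n/(4\alpha)$, and $|\mathcal I|=O(\log n)$. The information radius of the subfamily is at least $I(q;X^n)$. Apply Lemma 7 and let $\epsilon\to0$. ∎

## VI. Discussion and Concluding Remarks

Whether universal D-semifaithful coding is possible depends only on the summability of $f$. Its cost depends on whether optimal reproductions use the rare letters. When they do not, the problem is effectively finite-dimensional, even for envelopes of infinite entropy. Under the hypotheses of Theorem 3 iii) they do, and allowing distortion leaves the order of the redundancy unchanged.

For $f(x)=f_0x^{-p}$ and $\rho=|x-y|^r$ with $p>r+1$, Theorem 3 iii) and Proposition 2 both apply. The redundancy then has the lossless order, although some admissible quantizers have a negligible projected information radius. A sharp converse must therefore also account for the efficiency of the quantizer, as Lemma 7 does.

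We have not determined the order at the boundary levels $d=d_c$ and $d=d_f$, or for unbounded distortions and envelopes that satisfy neither hypothesis of Theorem 3. The leading constants in the $\log n$ and $n^{1/p}$ regimes also remain open.

## Appendix A. Proofs of Lemmas 1–3

*Lemma 1.* The set $\Lambda_f^0$ is dense in $\Lambda_f$. Indeed, choose $k$ with $\sum_{\Gamma_k}f>1$, and let $\nu$ be $f\mathbf 1_{\Gamma_k}$ normalized. For $0<t<1$ and large $j$, the law $(1-t)\mu(\cdot|\Gamma_j)+t\nu$ lies in $\Lambda_f^0$.

If $\ell''$ is the merger of $\ell$ and $\ell'$, then $(\ell-\ell')^+\le\ell-\ell''+\log2$. Hence $\mathbb E_{\mu^n}(\ell-\ell')^+\le\sup_{\Lambda_f^0}\Delta+\log2$ for $\mu\in\Lambda_f^0$. Fatou's lemma extends this to $\Lambda_f$. ∎

*Lemma 2.* We use Poissonization as in [6]. The probability of the counts $(n_x)$ is
$$\frac{n!\,e^n}{n^n}\prod_x\mathbb P(\mathrm{Poi}(n\mu(x))=n_x)\le e\sqrt n\prod_x\mathbb P(\mathrm{Poi}(nf(x))\ge n_x).$$
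Summing over counts gives $\sum_{x^n}\sup_\mu\mu^n(x^n)\le e\sqrt n\prod_x(1+nf(x))$. Normalize $\sup_\mu\mu^n$ and average it with any strictly positive probability. ∎

*Lemma 3.* Take finitely many $u_a$ independent and uniform on $[-\delta,\delta]$, and let $N_a$ count the occurrences of $a$. By independence, $R^+\ge\sum_aI(u_a;N_a)$. Write $m=nq_a$.

The estimator $N_a/m-1$ of $u_a$ has mean square error at most $2/m$. So
$$I(u_a;N_a)\ge\log(2\delta)-\tfrac12\log(4\pi e/m),$$
which is at least $\frac14\log(1+m)$ for $m\ge m_0(\delta)$.

For $0<m\le m_0$, let $p(u)=\mathbb P(N_a\ge1\mid u_a=u)$. Then $p\le2m$ and $p'\ge me^{-3m_0}$. Divergence dominates squared Hellinger distance, so
$$I(u_a;N_a)\ge\frac{\operatorname{Var}p(u_a)}{8m}\ge\frac{\delta^2e^{-6m_0}}{24}\,m.$$
Sum over $a$, and let the finite set increase to $\mathcal A$. ∎

## Appendix B. Proof of Lemma 4

Let $w(y^n)=\mathsf Q(y^n)\min(N,1/U_{y^n})$, with the $U_{y^n}$ independent and uniform on $[0,1]$. The total weight $\Sigma$ is at least $1$ and has mean $1+\log N$. Map each $x^n$ to a heaviest point of $B(x^n)$, and use the weights $w/\Sigma$.

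Let $v=\mathsf Q(B(x^n))>0$ and $t\ge1$. The points of $B(x^n)$ with mass at least $v/(2N)$ carry total mass at least $v/2$. For such a point, $\mathbb P(w(y^n)<v/(2t))\le e^{-2t\mathsf Q(y^n)/v}$. Hence
$$\mathbb P\Big(\max_{B(x^n)}w<\frac v{2t}\Big)\le e^{-t}.$$
This gives $\mathbb E\log^+(v/\max_{B(x^n)}w)\le2$. Also $\mathbb E\log\Sigma\le\log(1+\log N)$. Averaging over $X^n$ proves a).

For b), take $t=\log(3N')$. The displayed event occurs for some $x^n$ with probability at most $\frac13$, and $\Sigma\le2(1+\log N)$ with probability at least $\frac12$. ∎

## Appendix C. Proof of Lemma 5

Write $b_j(x)=\max_{y\le j}\rho(x,y)$, and choose $k$ with $\sum_{x>k}f(x)\le\frac14$. Let $Q$ be a minimizer and $c=\mu/Z_{Q,\lambda}$. We first find a bound $c\le\bar c$, independent of $\mu$ and $\lambda$, with $\sum\bar c\,b_k<\infty$.

If $\rho$ is bounded, take $\bar c=fe^{\lambda_2\rho_{\max}}$. Otherwise, note that
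$$\mathbb E_{P_Q}\rho\le F_\mu(\lambda)/\lambda\le D_1:=\sum_xf(x)\rho(x,1).$$
Choose $j\ge k$ with $\rho(x,y)\ge4D_1$ for $x\le k$ and $y>j$. Markov's inequality gives $Q(\Gamma_j)\ge\frac12$. So $\bar c=2fe^{\lambda_2b_j}$ works, because $\lambda_2<\lambda_3$.

Some $x_0\le k$ has $c(x_0)\ge\mu(x_0)\ge1/(2k)$. Therefore
$$\frac{\kappa_c(y)-\kappa_c(x_0)}\lambda\le-\frac{1-e^{-\lambda\rho(x_0,y)}}{2k\lambda}+\sum_x\bar c(x)\big(b_k(x)-\rho(x,y)\big)^+.$$
For large $y$, the first term is below a negative constant, uniformly in $0<\lambda\le\lambda_2$. The sum tends to $0$ as $y\to\infty$, by consistency and dominated convergence. So $\kappa_c(y)<1$, and hence $Q(y)=0$, for all $y$ beyond a fixed $K$. ∎

## Appendix D. Proof of Lemma 6

Since $c\le1$, we have $P_Q(x,y)\le Q(y)e^{-\lambda\rho(x,y)}$. Thus $P_Q(Y=y,\,|X-y|\ge K/2)\le Q(y)/16$, which gives the first bound. Also $\mathbb E_{P_Q}e^{\lambda\rho/2}\le\zeta(\lambda_1/2)$, which gives the second by Jensen's inequality.

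By (13), the $Q_k$ are tight and the slopes are bounded. Along a subsequence they converge to some $(Q,\lambda)$. Then the functions $Z$, $c$ and $P$ converge pointwise, and Fatou's lemma preserves $\kappa_c\le1$. The exponential moment makes $\rho$ uniformly integrable, so the mean distortion remains $d$. ∎

## Appendix E. Proof of Lemma 7

For $Q\in\mathcal F$, put $J(x^n)=-\sum_i\log Z_{Q,\lambda}(x_i)-\lambda nd$. Given a code $\ell$, let
$$M(x^n)=e^{-\ell(x^n)-\lambda nd-1}\prod_ic(x_i).$$
By (3), $M$ has total mass at most $1$, and it does not depend on $Q$. Since $\mu_Q=cZ_{Q,\lambda}$,
$$\mathbb E_{\mu_Q^n}[\ell-J]=D(\mu_Q^n\|M)-1.$$
It therefore suffices to find, for each $Q$, a code $\ell_Q$ with $\mathbb E(\ell_Q-J)^+=O(\log n)$.

Let $(X^n,Y^n)\sim P_Q^n$ and $S=\sum\rho(X_i,Y_i)$. Then $\mathbb ES=nd$. Since $c\le1$ and $Q(\mathbb X)\le(1-1/n)^{-1}$, we have $\operatorname{Var}S=O(n)$. A change of measure gives
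$$e^{J(X^n)}Q^n(B(X^n))=\mathbb E\big[e^{\lambda(S-nd)}\mathbf 1\{S\le nd\}\,\big|\,X^n\big].\tag{16}$$

Call an index $i$ *free* if $X_i=x_*$ and $Y_i\in\{y_1,y_2\}$. Let $\mathcal G$ be the $\sigma$-field generated by $X^n$, the set of free indices, and the $Y_i$ at the other indices. Suppose there are $m$ free indices. Given $\mathcal G$, the number $V$ of them with $Y_i=y_1$ is $\mathrm{Bin}(m,p)$, where $\sigma\le p\le1-\sigma$. With $\tau=\rho(x_*,y_1)-\rho(x_*,y_2)$ and $\bar S=\mathbb E[S|\mathcal G]$,
$$S=\bar S+\tau(V-mp),\qquad\mathbb E(\bar S-nd)^2=O(n).$$

Let $v=\lfloor mp+(nd-\bar S)/\tau\rfloor$, so that $V=v$ implies $nd-\tau<S\le nd$. By Chebyshev's inequality, the event $G=\{m\ge\sigma n,\ 0\le v\le m\}$ has probability $1-O(1/n)$. On $G$, the method of types and the bound of divergence by chi-square give
$$\mathbb P(V=v\mid\mathcal G)\ge\frac{e^{-\chi}}{n+1},\qquad\chi=\frac{(v-mp)^2}{mp(1-p)}.$$
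Set $\chi=0$ off $G$. Then $\mathbb E\chi=O(1)$.

The event $E=\{\mathbb P(G|X^n)\ge\frac12\}$ has probability $1-O(1/n)$. On $E$, (16) and Jensen's inequality give
$$-\log Q^n(B(X^n))\le J+\lambda\tau+\log(2n+2)+2\,\mathbb E[\chi\mid X^n].$$
Every ball has at most $e^{nd}\zeta(1)^n$ points, and $Q(\mathbb X)^n\le4$. Apply Lemma 4a) to $Q^n$ normalized. It yields a partial code $\ell_1$ with $\mathbb E[(\ell_1-J)^+;E]=O(\log n)$.

The lossless partial code $\ell_2=-\log\mu_Q^n$ satisfies $\ell_2\le J+n(\lambda d-\log\sigma)$ almost surely. So $\mathbb E[(\ell_2-J)^+;E^c]=O(1)$. Merging $\ell_1$, $\ell_2$ and any everywhere finite code gives $\ell_Q$. ∎

## Appendix F. Proofs of Propositions 1 and 2

*Proposition 1.* By Lemma 1, let $\mu\in\Lambda_f^0$. By consistency and the tightness of $\Lambda_f$, its best constant reproduction lies in a fixed $\Gamma_K$. That reproduction has mean distortion at most $d_f<d$.

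If $\rho$ is bounded, use the $K$ constant words as a partial code. It fails with exponentially small probability.

Otherwise, fix $1/q<a<1/r$. Keep the letters above $n^a$, and replace all others by one common letter of $\Gamma_K$, if some such choice meets the constraint. For the best letter, the distortions lie in $[0,n^{ar}]$. By Chernoff's bound, the failure probability is at most $\exp(-cn^{1-ar})$. Give each prototype a weight proportional to $\prod_{i:y_i>n^a}(ny_i^2)^{-1}$. The normalizing constant is at most $Ke^2$, so the mean length on success is at most
$$O(1)+n\sum_{x>n^a}f(x)\log(nx^2)=O(1).$$

In both cases, merge with $\ell_0$ and apply (6) to the failure event. ∎

*Proposition 2.* Let $\phi$ replace every letter above $k$ by $1$ if the result lies in $B(x^n)$, and let $\phi(x^n)=x^n$ otherwise. Then $\phi\circ\phi=\phi$, so each prototype lies in its own cell. By Markov's inequality, the second case has probability at most
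$$\epsilon_k=d^{-1}\sum_{x>k}f(x)\rho(x,1),$$
which tends to $0$ as $k\to\infty$.

On $\Gamma_k^n$, the law of $\phi(X^n)$ is dominated by an i.i.d. law on $\Gamma_k$. Elsewhere it is dominated by $\mu^n$. Compare it with the average of $M_n$ and the mixture in (9), taken with $K=k$. This gives
$$R^+(\Lambda_f^n,\phi)\le\log2+k\log(n+1)+\epsilon_k\psi_n.$$
Since $\Psi_f(n)/\log n\to\infty$, the right side is $o(\Psi_f(n))$ when $k=k_n\to\infty$ slowly enough.

On the other hand, fix $\mu_0\in\Lambda_f^0$ and a large $k_0$. Put mass $\frac12f(x)(1+u_x)$ on each $x>k_0$, where $|u_x|\le\frac12$, and distribute the rest proportionally to $\mu_0$. These laws lie in $\Lambda_f$, so Lemma 3 gives $R^+(\Lambda_f^n)=\Omega(\Psi_f(n))$. ∎
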